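\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\dbar{\bar{\partial}}
\begin{document}
\title[Stein trisections]{Stein trisections of complex projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Gay and Kirby proved in \cite{GK} that every closed connected oriented smooth
4-manifold admits a trisection, i.e.\ can be cut into three 1-handlebodies
which meet pairwise along 3-dimensional handlebodies. The basic example is the
decomposition of $\CP^2$ into the three bidiscs on which one homogeneous
coordinate dominates the other two. Here the pieces are analytic polyhedra,
and the walls between them are foliated by holomorphic discs. This example led
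Lambert-Cole and Meier \cite{LM} to the notion of a {\it Stein trisection} of a
complex surface, and to the question of whether every projective surface has
one (see also \cite{LC}).

The smooth and symplectic versions of this question are well understood. Gay
\cite{Gay} constructed trisections out of Lefschetz pencils, and Lambert-Cole,
Meier and Starkston \cite{LMS} showed that every closed symplectic 4-manifold
has a trisection with Weinstein sectors. In the holomorphic category only
special examples seem to be known; the most extensive ones we are aware of are
two infinite families of hypersurfaces in $\CP^3$ due to Zupan \cite{Zupan}.

The difficulty is one of rigidity. The natural way to trisect a surface is to
pull back the trisection of $\CP^2$ by a branched covering, and this requires
the branch curve to be in a very particular position. A symplectic curve can
be brought into such a position by an isotopy, but an algebraic curve only
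moves in a finite-dimensional family. Nor can the walls be moved at will:
since they are pseudoconvex from both sides, they have to remain Levi-flat.

Our purpose is to answer the question in the affirmative. We show that any
finite map from a smooth projective surface to $\CP^2$, once composed with a
suitable endomorphism of $\CP^2$, pulls back the standard trisection to a
trisection. Any given smooth curve in the surface can moreover be made to lie
in bridge position, without being moved.
\medskip

The method comes from the work of Auroux and Katzarkov on degree doubling
\cite{AK}. To understand branched coverings of high degree, they compose a
given covering with a quadratic endomorphism of $\CP^2$, after pushing all the
special points of its branch curve into a small ball by a linear map. Outside
of this ball the composed map is universal. We use the same two operations,
with an endomorphism of large degree, to make the branch curve look like a fixed
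configuration of three lines. Gathering critical values by composition with a
polynomial is also the principle of Belyi's theorem \cite{Belyi}; the
approximate version needed here is supplied by Faber polynomials \cite{Faber}.
\medskip

We recall the relevant definitions in \S 1.1, then outline the construction
and state the results in \S 1.2 and \S 1.3.

\subsection{Stein trisections}

Corners will be rounded without comment whenever we speak of diffeomorphism
types.

\begin{defi}[\cite{GK}]
A $(g;k_0,k_1,k_2)$-{\em trisection} of a closed connected oriented
$4$-manifold $X$ is a decomposition $X=X_0\cup X_1\cup X_2$ into {\em sectors}
$X_i\simeq\natural^{k_i}(S^1\times B^3)$, such that $X_0\cap X_1\cap X_2$ is
a closed connected surface of genus $g$, each $X_i\cap X_j$ is a
$3$-dimensional handlebody bounded by this surface, and $\partial X_i$ is the
union of the two handlebodies contained in $X_i$.
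\end{defi}

Following \cite{MZ}, a closed surface $K\subset X$ is in {\it bridge position}
if it is transverse to the trisection, and meets each handlebody in a
boundary-parallel system of arcs and each sector in a boundary-parallel system
of discs.

\begin{defi}
A trisection of a complex surface is a {\em Stein trisection} if each sector
is an analytic polyhedron, i.e.\ a compact set of the form
$\{|g_1|\le 1,\dots,|g_l|\le 1\}$ where the $g_j$ are holomorphic functions on
a Stein open subset.
\end{defi}

The {\it standard trisection} of $\CP^2$ is given by
$$Z_i=\{(z_0:z_1:z_2),\ |z_i|\ge |z_j|\ \forall j\},\qquad
H_{ij}=Z_i\cap Z_j,\qquad \Sigma=Z_0\cap Z_1\cap Z_2.$$
If $h=(s_0:s_1:s_2):X\to\CP^2$ is a finite holomorphic map, then
$\{s_i\neq 0\}$ is affine, and $h^{-1}(Z_i)$ is the analytic polyhedron defined
in it by the functions $s_j/s_i$. So the whole problem is to control the
topology of these polyhedra and of their intersections.

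For comparison, here is the symplectic result mentioned above; we will not
use it.

\begin{theo}[\cite{LMS}]
Every closed symplectic $4$-manifold admits a trisection such that the
symplectic form induces a Weinstein structure on each sector.
\end{theo}

\subsection{The cabling process}

Start with a finite map $f:X\to\CP^2$, and consider the pencil of curves on
$X$ obtained from the lines through a generic point. We compose $f$ with an
endomorphism which preserves this pencil of lines and has two effects. It acts
on the base of the pencil by a polynomial whose finite critical values are all
close to $0$, and which sends all the critical values of the pencil close to
$1$. It also contracts most of the plane towards a line $\Lambda$.

The branch curve of the composed map then consists of many strands running
close to $\Lambda$ and to two other lines, and everything which depends on
$X$ is concentrated near four points. We place the three lines so that their
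position relatively to the standard trisection is as simple as possible. The
preimage of each sector then reduces to the preimages of small neighborhoods of
the four points, and these turn out to be 1-handlebodies. The outcome is the
following:

\begin{theo}\label{thm:main}
Let $X$ be a smooth connected complex projective surface, $f:X\to\CP^2$ a
finite holomorphic map, and $K\subset X$ a smooth complex curve (possibly empty
or disconnected). There exists a holomorphic endomorphism $V$ of $\CP^2$ such
that $h=V\circ f$ is transverse to the standard trisection, and such that
$$X=h^{-1}(Z_0)\cup h^{-1}(Z_1)\cup h^{-1}(Z_2)$$
is a trisection with respect to which $K$ is in bridge position. In
particular, every smooth complex projective surface admits a Stein trisection.
\end{theo}

The proof occupies Sections 2 and 3. The local pieces are described in
\S \ref{ss:pencil}; the endomorphism is introduced in \S \ref{ss:cabled} and
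shown to have the required properties in \S \ref{ss:proof}; the sectors and
the handlebodies are treated in \S \ref{ss:sectors} and \S \ref{ss:walls};
finally, the argument is concluded in \S \ref{ss:final}, where the type of the
trisection is computed.
\medskip

{\bf Remark.} Our trisections have large genus. We make no claim about the
existence of {\it efficient} Stein trisections (those with all $k_i=0$), such
as the ones found in \cite{Zupan}.

\subsection{Stein sectors on non-algebraic surfaces}

A compact complex surface with a finite map to $\CP^2$ is projective, so
Theorem \ref{thm:main} cannot be extended as it stands. However a weaker
structure survives small deformations. Call a trisection of a complex surface
{\it pseudoconvex} if its three handlebodies are Levi-flat and the interiors of
its sectors are Stein manifolds. In Section 4 we show that all sufficiently
small deformations of a projective surface admit pseudoconvex trisections, and
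deduce that every K3 surface does, including those which contain no curves.

\section{Cabled coverings}

\subsection{Pencils and standard pairs}\label{ss:pencil}

We fix $X$, $f$ and $K$ as in Theorem \ref{thm:main}, and let $n=\deg f$. The
following terminology allows us to deal with $X$ and $K$ at the same time.

\begin{defi}
Let $M$ be a compact oriented manifold of dimension $3$ or $4$, and $P$ a
properly embedded submanifold of codimension $2$. The pair $(M,P)$ is
{\em standard} if it is obtained from a disjoint union of balls, each meeting
$P$ in the empty set or in one unknotted arc or disc, by attaching $1$-handles
away from $P$. We say that $M\subset X$ is standard if $(M,K\cap M)$ is.
\end{defi}

Each component of a standard pair is a 1-handlebody in which $P$ is
boundary-parallel, because the feet of the handles can be shrunk so as to miss
the traces of the isotopies which push $P$ into the boundaries of the balls.
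Gluing standard pairs along disjoint balls in their boundaries which miss $P$
amounts to adding 1-handles, and again gives a standard pair. Also, if $S$ is
a compact oriented surface without closed components and $P$ is a finite subset
of its interior, then $(S,P)\times [0,1]$ and $(S,P)\times D^2$ are standard.
\medskip

Choose coordinates $(x_0:x_1:x_2)$ on the target of $f$ such that $(0:0:1)$ is
neither a critical value of $f$ nor a point of $f(K)$. We use the same letters
for the corresponding sections of the ample bundle $f^*O(1)$, and write
$x'=(x_0,x_1)$. Fix $\rho>0$ such that the closed ball
$\{\|x'\|\le\rho|x_2|\}$ contains no critical value of $f$ and no point of
$f(K)$. The preimage $X'$ of the open ball consists of $n$ disjoint balls; we
set $X''=X-X'$.

The function $\phi=x_1/x_0$ defines a pencil of connected curves $F_c$ on $X$,
whose base points are the centers of these $n$ balls. Every irreducible
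component of $F_c$ maps onto a line through $(0:0:1)$, and hence contains a
base point, near which $F_c$ is smooth. So $F_c$ is reduced, and it contains
no component of $K$. Therefore $\phi$ and $\phi_{|K}$ have finitely many
critical points. After a linear change of $x'$, their critical values are
contained in a finite set $\mathcal{C}\subset\C$.

Denote by $\gamma$ the genus of a smooth member of the pencil, by $F^\circ$
the complement in it of $n$ open discs around the base points, and by $\mu$ the
sum of the Milnor numbers of the critical points of $\phi$.

\begin{lemma}\label{l:piece}
Let $\Delta\subset\CP^1$ be a closed smooth disc, which contains at most one
point of $\mathcal{C}$ and has none on its boundary, and let $R>1/\rho$ be a
smooth function on $\Delta$. Then
$$W=\{q\in X,\ x'(q)\ne 0,\ \phi(q)\in\Delta,\ |x_2|\le R(\phi(q))\,\|x'\|\}$$
is standard. Its Euler characteristic is $\chi(F^\circ)+\mu_\Delta$, where
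$\mu_\Delta$ is the sum of the Milnor numbers over $\Delta$. If
$\Delta\cap\mathcal{C}=\emptyset$ then $W\simeq F^\circ\times D^2$.
\end{lemma}

\begin{proof}
The face $|x_2|=R\|x'\|$ lies in $X'$, so it misses $K$, and the restriction
of $\phi$ to it is a submersion. Therefore $\phi:(W,K\cap W)\to\Delta$ is a
locally trivial fibration of pairs away from $\mathcal{C}$, with fiber $F^\circ$
and a finite set of points. This settles the case
$\Delta\cap\mathcal{C}=\emptyset$. It also shows that, when
$\Delta\cap\mathcal{C}=\{c\}$, we can assume $\Delta$ to be an arbitrarily small
round disc centered at $c$.

Choose small disjoint Milnor balls $B_q$ around the singular points of $F_c$
and the points of $K\cap F_c$. For small $\Delta$, the set $K\cap W$ is
contained in these balls. Moreover $B_q\cap W$ is diffeomorphic to $B_q$, by
means of a vector field along which both $|\phi-c|$ and the distance to $q$
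increase (\cite{Milnor}, \S 5). If $q\in K$, both functions increase radially
along $K$, so the vector field can be chosen tangent to $K$. Hence $B_q\cap W$
is a ball which meets $K$ in at most one unknotted disc.

The rest of $W$ is a product $S\times\Delta$, where $S$ is the complement in
$F_c\cap W$ of the interiors of the $B_q$. It is attached along
$\partial_-S\times\Delta$, where $\partial_-S=S\cap\bigcup\partial B_q$.
Since every irreducible component of $F_c$ contains a base point, every
component of $S$ has a boundary circle which is not part of $\partial_-S$.
So $S$ has a handle decomposition relative to $\partial_-S$ without 2-handles.
Multiplying it by $\Delta$, we see that $W$ is standard. Finally, $W$ retracts
onto $F_c\cap W$, whose Euler characteristic is $\chi(F^\circ)+\mu_\Delta$.
\end{proof}

\subsection{Cabled coverings}\label{ss:cabled}

In the plane which carries the standard trisection, set
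$$\eta=z_2-\tfrac23(z_0+z_1),\qquad w=z_1/z_0.$$
By {\it the three lines} we mean $\Lambda=\{\eta=0\}$, $\Lambda_0=\{z_1=0\}$
and $\Lambda_\infty=\{z_0=0\}$. The four {\it special points} are
$$p_0=(3:0:2),\quad p_1=(3:3:4),\quad p_\infty=(0:3:2),\quad p_*=(0:0:1).$$
The first three are the points of $\Lambda$ where $w=0,1,\infty$, and the last
one is $\Lambda_0\cap\Lambda_\infty$. We fix metrics on $\CP^2$ and on its
projectivized tangent bundle; the distance between tangent directions at
different points is measured in the latter.

\begin{defi}
Let $\Omega$ be an open neighborhood of the special points, and let
$\delta>0$. A finite holomorphic map $h:X\to\CP^2$ is
{\em $(\Omega,\delta)$-cabled} if $h(K)$ lies within distance $\delta$ of
$\Lambda$ and if, at every point $q$ such that $h(q)\notin\Omega$,

$(1)$ either $dh_q$ is invertible, or its image is a complex line
$\delta$-close to a tangent direction of one of the three lines;

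$(2)$ if $q\in K$, then $dh_q(T_qK)$ is a complex line $\delta$-close to a
tangent direction of $\Lambda$.
\end{defi}

Given a polynomial $r$ of degree $N$ and a constant $\epsilon>0$, let
$\hat r=x_0^N\,r(x_1/x_0)$, and define
\begin{equation}\label{eq:V}
V(x_0:x_1:x_2)=\bigl(x_0^N:\hat r:\tfrac23(x_0^N+\hat r)+\epsilon\,x_2^N\bigr).
\end{equation}
The three components have no common zero, so $h=V\circ f$ is a finite map of
degree $nN^2$. In the coordinates $(z_0:z_1:\eta)$ it is given by
$(x_0^N:\hat r:\epsilon\,x_2^N)$. In particular $w\circ h=r\circ\phi$, and
decreasing $\epsilon$ amounts to composing with a linear contraction towards
$\Lambda$. The following result will be proved in \S \ref{ss:proof}.

\begin{prop}\label{p:cabled}
Given $\Omega$, $\delta$ and $0<\kappa<\frac14$, there exists a polynomial $r$
of degree $N\ge 2$ with the following properties:

$(1)$ the subsets $\Delta_0=\{|r|\le\kappa\}$ and
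$\Delta_\infty=\{|r|\ge 1/\kappa\}$ of $\CP^1$ are smooth discs which do not
meet $\mathcal{C}$;

$(2)$ the set $\{|r-1|\le\kappa\}$ consists of $N$ disjoint smooth discs, whose
interiors cover $\mathcal{C}$, and each of which contains at most one point of
$\mathcal{C}$;

$(3)$ for all sufficiently small $\epsilon$, the map $h=V\circ f$ is
$(\Omega,\delta)$-cabled.
\end{prop}

From now on we write $\tilde A=h^{-1}(A)$ for $A\subset\CP^2$. The next lemma
says that, away from the special points, a cabled map behaves like a covering
branched along the three lines.

\begin{lemma}\label{l:lift}
Each of the following statements holds for every $(\Omega,\delta)$-cabled map
$h$, provided that $\Omega$ and $\delta$ are small enough in terms of the data
appearing in that statement.

$(a)$ If a compact set $A$ misses the three lines, then $\tilde A\to A$ is an
unbranched covering, and $\tilde A\cap K=\emptyset$.

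$(b)$ Consider a compact family of compact submanifolds with corners in
$\CP^2$, which avoid the special points and all of whose strata are transverse
to the three lines. Then $h$ and $h_{|K}$ are transverse to all these strata.

$(c)$ Let $A$ be a compact set which avoids the special points, let $E$ be a
smooth vector field near $A$ which is tangent to the three lines, and let
$\tau>0$. Then there exists a smooth vector field $\tilde E$ near $\tilde A$,
tangent to $K$, such that $|dh(\tilde E)-E|<\tau$ over $\tilde A$.
\end{lemma}

\begin{proof}
We take $\Omega$ to be disjoint from the given compact sets. Statement $(a)$
is immediate, and $(b)$ follows from compactness and the openness of
transversality.

For $(c)$, let $q\in\tilde A$. If $q\notin K$ and $dh_q$ is invertible, the
vector $E(h(q))$ has an exact lift. Otherwise, $h(q)$ is close to a point of
one of the lines, where $E$ is tangent to that line, and the image of $dh_q$
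(or of its restriction to $T_qK$ if $q\in K$) is close to the tangent
direction there. So for small $\delta$ there exists $v\in T_qX$, tangent to $K$
if $q\in K$, such that $|dh_q(v)-E(h(q))|<\tau$. Extend $v$ to a vector field
tangent to $K$; the inequality remains true near $q$. Both conditions are
convex, so a partition of unity completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:cabled}}\label{ss:proof}

We first construct the polynomial.

\begin{lemma}\label{l:faber}
For $0<\sigma<\kappa<\frac14$ there exists a polynomial $r$ of degree $N\ge 2$
whose finite critical values all have modulus less than $\sigma$, such that
$|r(c)-1|<\sigma$ for all $c\in\mathcal{C}$, and such that distinct points of
$\mathcal{C}$ lie in distinct components of $\{|r-1|\le\kappa\}$.
\end{lemma}

\begin{proof}
After a translation, the points of $\mathcal{C}$ are non-zero and have
distinct arguments. Choose a real trigonometric polynomial $u$ such that
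$u(\arg c)=\log|c|$ for all $c\in\mathcal{C}$. Then
$\theta\mapsto e^{u(\theta)+i\theta}$ parametrizes a regular real-analytic
Jordan curve through $\mathcal{C}$. Let $\Phi$ be a conformal map from the
exterior of this curve to $\{|\zeta|>1\}$ which fixes $\infty$. By Schwarz
reflection, $\Phi$ extends to a conformal map onto $\{|\zeta|>t_0\}$ for some
$t_0<1$. Fix $t_0<t_1<t_2<1$, and let $\Gamma_t=\{|\Phi|=t\}$.

Let $r_N$ be the $N$-th Faber polynomial, i.e.\ the polynomial part of the
Laurent expansion of $\Phi^N$ at infinity; it has degree $N$. Since
$\Phi^N-r_N$ vanishes at infinity, Cauchy's formula gives
$$r_N(x)-\Phi(x)^N=\frac{1}{2\pi i}\int_{\Gamma_{t_1}}
\frac{\Phi(\xi)^N}{\xi-x}\,d\xi$$
for $x$ outside of $\Gamma_{t_1}$. So $r_N-\Phi^N$ and its derivative are
$O(t_1^N)$, uniformly over $\{|\Phi|\ge t_2\}$. On the same set $|\Phi'|$ is
bounded from below, so $|(\Phi^N)'|\ge \mathrm{const}\cdot N t_2^{N-1}$.
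Therefore, for large $N$, all the finite critical points of $r_N$ lie inside
$\Gamma_{t_2}$. In that region $|r_N|\le 2t_2^N<\sigma$ by the maximum
principle, which proves the first assertion.

The numbers $\Phi(c)$, $c\in\mathcal{C}$, have modulus $1$. By Dirichlet's
approximation theorem there are arbitrarily large values of $N$ for which
$|\Phi(c)^N-1|<\sigma/2$ for all $c$. This gives the second assertion.

Finally, for large $N$, every component of $\{|r_N-1|\le\kappa\}$ lies outside
of $\Gamma_{t_2}$, and is mapped by $\Phi$ into a component of
$\{|\zeta^N-1|\le\frac12\}$. The latter has diameter $O(1/N)$, so it cannot
contain two of the points $\Phi(c)$.
\end{proof}

Choose $\sigma<\kappa$ so small that $\Omega$ contains all the points of
$\Lambda$ where $|w|\le\sigma$ or $|w-1|\le\sigma$. We also require the tangent
directions of the lines $\{z_1=wz_0\}$, $|w|\le\sigma$, to be $\delta$-close
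to those of $\Lambda_0$. Let $r$ be given by Lemma \ref{l:faber}.

Over $\{|w|\ge\kappa\}$, the map $r$ is branched only at $\infty$, which has a
single preimage. So the preimages of $\{|w|\ge\kappa\}$ and
$\{|w|\ge 1/\kappa\}$ are discs, and hence so is $\Delta_0$. Over
$\{|w-1|\le\kappa\}$ it is a trivial covering. Properties (1) and (2) follow.

To prove (3), we first consider $X'$. There $f$ is a local biholomorphism, and
in the affine charts $x_2=1$ and $\eta=1$ the map $V$ is the homogeneous map
$x'\mapsto\epsilon^{-1}(x_0^N,\hat r)$. The origin is sent to $p_*\in\Omega$.
Away from the origin, each radial line is immersed into a line through $p_*$,
and $dV$ fails to be invertible only along the radial lines corresponding to
critical points of $r:\CP^1\to\CP^1$. At such points the image of $dV$ is
tangent either to $\Lambda_\infty$ or to a line $\{z_1=wz_0\}$ with
$|w|<\sigma$, as required.

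On the compact set $X''$, which contains $K$, the sections $x_0^N$ and $\hat r$
have no common zero. So, as $\epsilon\to0$, the map $h$ converges there in
$C^1$ norm to $h_0=r\circ\phi:X''\to\Lambda$. By the choice of $\sigma$, all
the critical values of $h_0$ and of its restriction to $K$ lie in $\Omega$.
Consider sequences $\epsilon_k\to0$ and $q_k\to q$ in $X''$, such that the
corresponding maps $h_k$ satisfy $h_k(q_k)\notin\Omega$. Then
$h_0(q)\notin\Omega$, so there exists $v\in T_qX$ with $dh_0(v)\ne0$. For any
vectors $v_k\in T_{q_k}X$ converging to $v$, the vectors $dh_k(v_k)$ converge
to a non-zero vector tangent to $\Lambda$. If the $q_k$ lie in $K$, we can take
$v$ and the $v_k$ tangent to $K$. Hence both conditions of Definition 4 hold on
$X''$ for small $\epsilon$, and Proposition \ref{p:cabled} is proved. \qed

\section{The pull-back of the standard trisection}

In this section we apply Lemma \ref{l:lift} a finite number of times, to sets
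and vector fields in $\CP^2$ which do not depend on $h$. The constants are
therefore chosen in the following order: first $\kappa$ (in
\S \ref{ss:sectors}), then $\Omega$ and $\delta$, then $r$, and finally
$\epsilon$.

\subsection{Generalities about the three lines}\label{ss:model}

In the chart $z_0=1$ we use the coordinates $w$ and $y=z_2/z_0$. The line
$\Lambda$ is then the graph of $\lambda(w)=\frac23(1+w)$, and
$$H_{01}=\{|w|=1,\ |y|\le1\},\qquad H_{02}=\{|w|\le1,\ |y|=1\}.$$
Exchanging $z_0$ and $z_1$ preserves $\Lambda$, and exchanges $H_{02}$ with
$H_{12}$ and $\Lambda_0$ with $\Lambda_\infty$.

The circles $|w|=1$ and $|\lambda(w)|=1$ intersect transversely at the two
points $(1\pm i\sqrt{63})/8$. It follows that $\Lambda$ is transverse to
$\Sigma$, and meets each solid torus $H_{ij}$ transversely in a single arc
$\alpha_{ij}$. The line $\Lambda_0$ misses $H_{01}$ and $H_{12}$, and meets
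$H_{02}$ transversely along the core circle $\{w=0\}$; similarly
$\Lambda_\infty$ only meets $H_{12}$, along its core. The points $p_0$ and
$p_\infty$ are interior to $Z_0$ and $Z_1$, while $p_1$ and $p_*$ are interior
to $Z_2$. So, by Lemma \ref{l:lift}$(b)$, both $h$ and $h_{|K}$ are transverse
to the standard trisection.

Each arc $\alpha_{ij}$ is boundary-parallel. Indeed, $\alpha_{02}$ and an arc
of $\Sigma$ bound the disc
\begin{equation}\label{eq:disc02}
\bigl\{(w,\lambda(w)/|\lambda(w)|),\ |w|\le1,\ |\lambda(w)|\ge1\bigr\}
\subset H_{02}.
\end{equation}
Note that $|w|\ge\frac12$ on this disc, so it stays away from the core. The
case of $\alpha_{12}$ is symmetric. For $\alpha_{01}$, since
$\mathrm{Re}\,\lambda\ge0$ on the unit circle, we can use the disc
\begin{equation}\label{eq:disc01}
\bigl\{(w,\lambda(w)+t),\ |w|=1,\ t\ge0,\ |\lambda(w)+t|\le1\bigr\}
\subset H_{01}.
\end{equation}

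\subsection{The contraction of the sectors}\label{ss:sectors}

\begin{prop}\label{p:sectors}
The manifolds $\tilde Z_0$, $\tilde Z_1$ and $\tilde Z_2$ are standard. The
first two are diffeomorphic to $F^\circ\times D^2$, and
$\chi(\tilde Z_2)=n+N\chi(F^\circ)+\mu-nN^2$.
\end{prop}

\begin{proof}
We first separate the two special points which lie in $Z_2$. In the coordinates
$(u,v)=(z_0/z_2,z_1/z_2)$, the sector $Z_2$ is the unit bidisc, the lines
$\Lambda_0$ and $\Lambda_\infty$ are the axes, and $\Lambda=\{u+v=\frac32\}$.
Let
$$Z_2^-=Z_2\cap\{\mathrm{Re}(u+v)\le\tfrac54\},\qquad
Z_2^+=Z_2\cap\{\mathrm{Re}(u+v)\ge\tfrac54\}.$$
Then $Z_2^-$ misses $\Lambda$, while $Z_2^+$ misses both axes. Their
intersection $T$ is a convex 3-ball disjoint from the three lines.

Let $(A,p)$ be one of the four pairs $(Z_0,p_0)$, $(Z_1,p_\infty)$,
$(Z_2^+,p_1)$, $(Z_2^-,p_*)$. In each case $A$ is a convex body with corners in
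one of the standard affine charts, $p$ is an interior point, and $A$ contains
no other special point. Moreover, each of the three lines either misses $A$ or
passes through $p$. So the radial vector field $E$ centered at $p$ in this
chart is tangent to the three lines near $A$, and it points strictly outwards
along every face of $A$.

Let $Q$ be the neighborhood of $p$ in the following list:
\begin{align*}
Q_0&=\{|z_1|,|\eta|\le\kappa|z_0|\},&
Q_\infty&=\{|z_0|,|\eta|\le\kappa|z_1|\},\\
Q_1&=\{|z_1-z_0|,|\eta|\le\kappa|z_0|\},&
Q_*&=\{|z_0|^2+|z_1|^2\le\kappa^2|\eta|^2\}.
\end{align*}
This is a bidisc or a ball of radius $\kappa$ in some chart centered at $p$,
and the linear part of $E$ at $p$ is the identity in every chart. So we can fix
$\kappa<\frac14$ such that, in all four cases, $Q$ lies in the interior of $A$
and $E$ points strictly outwards along every face of $Q$. The strata of
$\partial A$ and $\partial Q$ are transverse to the three lines, so $\tilde A$
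and $\tilde Q$ are manifolds with corners.

Apply Lemma \ref{l:lift}$(c)$ to $E$ on $A-\mathrm{int}\,Q$. If $\tau$ is small
enough, the vector field $\tilde E$ points strictly outwards along all the
faces of $\tilde A$ and $\tilde Q$, and the distance from $h(q)$ to $p$ in the
affine chart strictly increases along it. So every trajectory of $\tilde E$
runs from $\partial\tilde Q$ to $\partial\tilde A$. As $\tilde E$ is tangent to
$K$, we get
$$(\tilde A,K\cap\tilde A)\simeq(\tilde Q,K\cap\tilde Q).$$

The sets $\tilde Q$ can be read off from (\ref{eq:V}). The set $\tilde Q_0$ is
defined by $\phi\in\Delta_0$ and $\epsilon|x_2|^N\le\kappa|x_0|^N$. For small
$\epsilon$ it is of the form considered in Lemma \ref{l:piece}, and so it is
standard and diffeomorphic to $F^\circ\times D^2$. The same holds for
$\tilde Q_\infty$, using $\Delta_\infty$. By Proposition \ref{p:cabled}(2),
$\tilde Q_1$ is a disjoint union of $N$ pieces to which Lemma \ref{l:piece}
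applies; it is therefore standard, with Euler characteristic
$N\chi(F^\circ)+\mu$. Finally,
$$\tilde Q_*=\{|x_0|^{2N}+|\hat r|^2\le\kappa^2\epsilon^2|x_2|^{2N}\}$$
is contained in $X'$ for small $\epsilon$. It consists of $n$ copies of a
sublevel set of a positive homogeneous function on $\C^2$, i.e.\ of $n$ balls,
which are disjoint from $K$.

It remains to observe that $\tilde Z_2$ is obtained by gluing $\tilde Z_2^-$ to
$\tilde Z_2^+$ along $\tilde T$. By Lemma \ref{l:lift}$(a)$, $\tilde T$ consists
of $nN^2$ disjoint 3-balls which miss $K$.
\end{proof}

\subsection{The handlebodies}\label{ss:walls}

\begin{prop}\label{p:walls}
The three manifolds $\tilde H_{ij}$ are standard.
\end{prop}

\begin{proof}
Write $H=H_{ij}$ and $\alpha=\alpha_{ij}$. Let $G$ be a thin regular
neighborhood in $H$ of the disc given by (\ref{eq:disc02}), by its symmetric
image, or by (\ref{eq:disc01}). Then $G$ is a 3-ball in which $\alpha$ is
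unknotted, and the closure $H'$ of $H-G$ is a solid torus. The intersection
$G\cap H'$ is a disc which misses the three lines, so its preimage is a union of
disjoint discs which miss $K$. It is therefore enough to show that $\tilde G$
and $\tilde H'$ are standard.

Let $U\simeq D^2\times[0,1]$ be a tubular neighborhood of
$\alpha=\{0\}\times[0,1]$ in $G$, with both ends on $\Sigma$. Since $\alpha$ is
unknotted, the rest of $G$ is a collar on the annulus $\partial D^2\times[0,1]$.
Over this collar $h$ is an unbranched covering, so the pairs formed by $K$ with
$\tilde G$ and with $\tilde U$ are diffeomorphic.

Each disc $D^2\times\{t\}$ is transverse to $\alpha$ in $H$, and hence to
$\Lambda$ in $\CP^2$. By Lemma \ref{l:lift}$(b)$, the function
$t\circ h:\tilde U\to[0,1]$ is a submersion, and so are its restrictions to the
lateral boundary and to $K\cap\tilde U$. Therefore
$$(\tilde U,K\cap\tilde U)\simeq(S,P)\times[0,1],$$
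where $S=h^{-1}(D^2\times\{0\})$ is a compact surface and $P$ is finite. A
finite holomorphic map between surfaces is open and closed, so every component
of $S$ maps onto the disc. Hence $S$ has no closed components, and $\tilde G$
is standard.

We now turn to $\tilde H'$, which is disjoint from $K$. If $H=H_{01}$, then
$H'$ misses the three lines, and $\tilde H'$ is an unbranched covering of a
solid torus, i.e.\ a union of solid tori.

If $H=H_{02}$, then $H'$ is the union of $U'=\{|w|\le\kappa,\ |y|=1\}$ and of a
collar on $\partial U'$ which misses the three lines; so
$\tilde H'\simeq\tilde U'$. On $\tilde U'$ we have $\phi\in\Delta_0$ and
$$y\circ h=\lambda(r(\phi))+\epsilon\,(x_2/x_0)^N,\qquad
|\lambda(r(\phi))|\le\tfrac56.$$
Thus $\epsilon|x_2/x_0|^N\ge\frac16$, and $\tilde U'\subset X'$ for small
$\epsilon$. It follows that $(\phi,x_2/x_0)$ are local coordinates near every
point of $\tilde U'$, and hence so are $(\phi,y\circ h)$. The latter map is
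therefore an unbranched covering $\tilde U'\to\Delta_0\times S^1$, and
$\tilde U'$ is again a union of solid tori.

The case of $H_{12}$ is identical, with $\Delta_\infty$ in place of $\Delta_0$
and the function
$(z_2/z_1)\circ h=\lambda(1/r(\phi))+\epsilon\,x_2^N/\hat r$ in place of
$y\circ h$.
\end{proof}

\subsection{The trisection}\label{ss:final}

By Propositions \ref{p:sectors} and \ref{p:walls}, every component of every
$\tilde Z_i$ and $\tilde H_{ij}$ is a 1-handlebody in which $K$ is
boundary-parallel. Only connectedness remains to be checked.

Each component of $\tilde H_{ij}$ has connected non-empty boundary, so the
components of $\tilde H_{ij}$ are in bijection with those of $\tilde\Sigma$.
Consequently the same is true of the components of
$\partial\tilde Z_i=\tilde H_{ij}\cup\tilde H_{ik}$. But
$\tilde Z_0\simeq F^\circ\times D^2$ has connected boundary. So $\tilde\Sigma$
is connected, and hence so are all the $\tilde H_{ij}$ and all the
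$\partial\tilde Z_i$. Every component of $\tilde Z_i$ has non-empty boundary, so
the $\tilde Z_i$ are connected as well.

The integers $k_i=1-\chi(\tilde Z_i)$ are given by Proposition
\ref{p:sectors}. The genus is then determined by comparing the identities
$\chi(X)=2+g-k_0-k_1-k_2$ and $\chi(X)=4-4\gamma-n+\mu$, the latter of which
comes from the pencil. We have proved the following more precise form of
Theorem \ref{thm:main}:

\begin{theo}\label{thm:precise}
Let $f:X\to\CP^2$ be a finite holomorphic map of degree $n$ from a smooth
connected projective surface, and let $K\subset X$ be a smooth complex curve.
Define $\gamma$ and $\mu$ as in \S \ref{ss:pencil}. For a suitable polynomial
$r$ of degree $N$ and all small enough $\epsilon>0$, the map $V\circ f$ given
by $(\ref{eq:V})$ pulls back the standard trisection to a Stein trisection of
$X$, for which $K$ is in bridge position, and whose type is
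\begin{equation}\label{eq:type}
\begin{gathered}
g=nN^2+(2\gamma+n-2)N+1,\\
k_0=k_1=2\gamma+n-1,\qquad k_2=g-n-\mu.
\end{gathered}
\end{equation}
\end{theo}

Formula (\ref{eq:type}) can be tested on the simplest example. Let $f$ be the
identity map of $\CP^2$ and $r(x)=x^N$, so that $n=1$ and $\gamma=\mu=0$. Then
$\tilde\Sigma$ is a covering of degree $N^2$ of the torus $\Sigma$, and each of
the two points of $\Sigma\cap\Lambda$ has $N$ preimages. The Riemann--Hurwitz
formula gives $g=N^2-N+1$, as predicted.

\section{Pseudoconvex trisections of non-algebraic surfaces}

\subsection{Small deformations}

Neither $h$ nor the line bundle $h^*O(1)$ needs to survive a deformation of
$X$. However, the sectors only depend on the moduli of the three sections which
define $h$. These moduli can be regarded as local K\"ahler potentials, and in
this form they do survive.

\begin{prop}\label{p:deform}
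Let $(Y_t)$ be a holomorphic family of compact complex surfaces over a
polydisc, such that $Y_0$ is connected and projective. Then $Y_t$ admits a
pseudoconvex trisection for all sufficiently small $t$.
\end{prop}

\begin{proof}
Let $h=(s_0:s_1:s_2):Y_0\to\CP^2$ be given by Theorem \ref{thm:main}. Choose a
Hermitian metric with positive curvature on $h^*O(1)$, and let
$\psi_i=-\log|s_i|^2$. The forms $i\partial\dbar\psi_i$ are the restrictions of
a single K\"ahler form $\omega_0$, and the $i$-th sector is the set where
$\psi_i=\min_j\psi_j$. For small $a>0$, the open set
$$U_i=\{\psi_i<\min\nolimits_j\psi_j+3a\}$$
is Stein and relatively compact in $\{s_i\ne0\}$. By transversality it is
homotopy equivalent to the $i$-th sector, so $H^2(U_i,\R)=0$.

A Stein submanifold of a complex manifold is a holomorphic retract of one of
its neighborhoods \cite{Siu,DG}. We apply this to $\{s_i\ne0\}$ inside the total
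space of the family. Together with the projection to the base, the retraction
trivializes the family holomorphically near $\overline{U}_i$. This gives, for
small $t$, holomorphic open embeddings $\iota_{i,t}:U_i\to Y_t$ which depend
smoothly on $t$ and reduce to the inclusion for $t=0$.

By the stability theorem of Kodaira and Spencer \cite{KS}, $\omega_0$ extends
to a smooth family of K\"ahler forms $\omega_t$ on $Y_t$. Since $U_i$ is Stein
and $H^2(U_i,\R)=0$, the operator $i\partial\dbar$ maps the Fr\'echet space of
real smooth functions on $U_i$ onto that of closed real $(1,1)$-forms. It is
therefore an open map. So we can write
$\iota_{i,t}^*\omega_t=i\partial\dbar\psi_{i,t}$, where $\psi_{i,t}\to\psi_i$ in
the $C^\infty$ topology on compact subsets of $U_i$ as $t\to0$.

We view $\psi_{i,t}$ as a function on the image $U_{i,t}\subset Y_t$ of the
smaller set $\{\psi_i<\min_j\psi_j+2a\}$. For small $t$ these three images cover
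$Y_t$. Let $\Psi_t$ be, at each point, the smallest of those $\psi_{i,t}$ which
are defined there, and let $X_{i,t}=\{\psi_{i,t}=\Psi_t\}$. Near the frontier
of $U_{i,t}$ we have $\psi_{i,t}>\Psi_t+a$. So the sets $X_{i,t}$ are locally
defined by inequalities $\psi_{i,t}\le\psi_{j,t}$ which are $C^\infty$-close to
the original ones. By transversality they form a trisection, diffeomorphic to
that of $Y_0$.

The differences $\psi_{i,t}-\psi_{j,t}$ are pluriharmonic. Therefore the three
handlebodies are Levi-flat, and the interior of $X_{i,t}$ is a locally Stein
open subset of the Stein manifold $\iota_{i,t}(U_i)$. Such a subset is Stein
\cite{DG}.
\end{proof}

\subsection{The case of K3 surfaces}

An open property of complex structures can be propagated along the orbits of
the mapping class group; this way of arguing is borrowed from Kamenova, Lu and
Verbitsky \cite{KLV}.

Recall that the period of a marked K3 surface is an oriented positive 2-plane
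$P$ in the real span of the K3 lattice. Verbitsky \cite{Verbitsky} has
described the closure of the orbit of $P$ under the isometry group of the
lattice. If $P$ contains no non-zero rational vector, the orbit is dense. If
$P$ contains exactly one rational line, the closure of the orbit contains all
the positive planes through that line. In the remaining case $P$ is itself
rational. So the closure always contains a rational plane, which is the period
of a K3 surface $Y_0$ of Picard number $20$; such a surface is projective.

By the local and global Torelli theorems (see \cite{Huybrechts}), every K3
surface is therefore isomorphic to arbitrarily small deformations of some
projective K3 surface $Y_0$. Together with Proposition \ref{p:deform}, this
gives:

\begin{theo}
Every K3 surface admits a pseudoconvex trisection.
\end{theo}

\noindent{\bf Remark.} We do not know whether every compact K\"ahler surface
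admits a pseudoconvex trisection. Such a surface is a limit of projective ones,
but Proposition \ref{p:deform} gives no control over the size of the allowed
deformations. Nor do we know whether the sectors can be taken to be analytic
polyhedra in the non-algebraic case.

\begin{thebibliography}{99}

\bibitem{AK} D. Auroux, L. Katzarkov, {\it A degree doubling formula for braid
monodromies and Lefschetz pencils}, Pure Appl. Math. Q. {\bf 4} (2008);
arXiv:math/0605001.

\bibitem{Belyi} G. V. Belyi, {\it On Galois extensions of a maximal cyclotomic
field}, Math. USSR Izv. {\bf 14} (1980), 247--256.

\bibitem{DG} F. Docquier, H. Grauert, {\it Levisches Problem und Rungescher
Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. {\bf 140}
(1960), 94--123.

\bibitem{Faber} G. Faber, {\it \"Uber polynomische Entwickelungen}, Math. Ann.
{\bf 57} (1903), 389--408.

\bibitem{Gay} D. Gay, {\it Trisections of Lefschetz pencils}, Algebr. Geom.
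Topol. {\bf 16} (2016), 3523--3531.

\bibitem{GK} D. Gay, R. Kirby, {\it Trisecting 4-manifolds}, Geom. Topol.
{\bf 20} (2016), 3097--3132.

\bibitem{Huybrechts} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge
University Press, 2016.

\bibitem{KLV} L. Kamenova, S. Lu, M. Verbitsky, {\it Kobayashi pseudometric on
hyperk\"ahler manifolds}, J. London Math. Soc. {\bf 90} (2014), 436--450.

\bibitem{KS} K. Kodaira, D. C. Spencer, {\it On deformations of complex
analytic structures, III}, Ann. of Math. {\bf 71} (1960), 43--76.

\bibitem{LC} P. Lambert-Cole, {\it Stein trisections and homotopy 4-balls},
preprint, 2021.

\bibitem{LM} P. Lambert-Cole, J. Meier, {\it Bridge trisections in rational
surfaces}, J. Topol. Anal. {\bf 14} (2022).

\bibitem{LMS} P. Lambert-Cole, J. Meier, L. Starkston, {\it Symplectic
4-manifolds admit Weinstein trisections}, J. Topol. {\bf 14} (2021);
arXiv:2004.01137.

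\bibitem{MZ} J. Meier, A. Zupan, {\it Bridge trisections of knotted surfaces in
4-manifolds}, Proc. Natl. Acad. Sci. USA {\bf 115} (2018), 10880--10886.

\bibitem{Milnor} J. Milnor, {\it Singular points of complex hypersurfaces},
Ann. of Math. Studies {\bf 61}, Princeton University Press, 1968.

\bibitem{Siu} Y.-T. Siu, {\it Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. {\bf 38} (1976), 89--100.

\bibitem{Verbitsky} M. Verbitsky, {\it Ergodic complex structures on
hyperk\"ahler manifolds: an erratum}, arXiv:1708.05802.

\bibitem{Zupan} A. Zupan, {\it Hexagonal lattice diagrams for complex curves in
$\CP^2$}, arXiv preprint.

\end{thebibliography}

\end{document}
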